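# Exact critical asymptotics for the random connection model on hyperbolic space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the random connection model on $\mathbb H^d$, for every $d\ge2$ and every integrable connection function. We show that near the critical point the magnetisation solves an analytic equation of state. This gives convergent expansions for the susceptibility and the percolation probability, and a local limit theorem for the cluster size. The equation extends to spatially varying fields, which lets us compute the critical one-arm probability. Unlike the volume exponents, it depends on the connection function: it has order $1/r$ exactly when edge lengths have tail $O(r^{-2})$. We find its asymptotics on both sides of this threshold and at the threshold itself.

## 1 Introduction

**Motivation.** Dickson and Heydenreich [DH25] proved that the random connection model (RCM) on $\mathbb H^2$ and $\mathbb H^3$ has the mean-field exponents $\gamma=\beta=1$ and $\delta=\Delta=2$, in the sense of bounds up to constants. We ask how far the comparison with a branching process goes. For the size of a cluster we find that it holds to all orders, in every dimension. For the spatial extent of a cluster, long edges can change the exponent, an effect that is absent on locally finite graphs.

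**The model.** Let $d\ge2$ and let $\eta$ be a Poisson process of intensity $\lambda$ on $\mathbb H^d$. Two points $x,y$ are joined independently with probability $\varphi(x,y)$, a measurable function of $\operatorname{dist}(x,y)$. Our only assumption is
$$0<\int\varphi(o,x)\,dx<\infty ,\tag{1.1}$$
without which there is no phase transition [DH25, Proposition 1.1].

We write $\xi^{x,y,\dots}$ for the graph with extra vertices $x,y,\dots$, and $\tau_\lambda(x,y)$ for the probability that $x$ and $y$ are connected in $\xi^{x,y}$. Let $\mathscr C$ be the cluster of the origin $o$ in $\xi^o$, and put
$$\chi(\lambda)=\mathbb E_\lambda\#\mathscr C,\qquad \theta(\lambda)=\mathbb P_\lambda(\#\mathscr C=\infty),\qquad M(\lambda,q)=1-\mathbb E_\lambda\prod_{x\in\mathscr C}(1-q(x)).$$
The field $q$ in the *magnetisation* $M$ is constant unless stated otherwise. The thresholds for $\chi=\infty$ and for $\theta>0$ are $\lambda_T$ and $\lambda_c$.

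### 1.1 Results

**Theorem 1.1 (Equation of state).** *Let $d\ge2$ and assume (1.1). Then $\lambda_T=\lambda_c$. There are $\varepsilon,\mathsf a,\mathsf b>0$ and a function*
$$Q(\lambda,m)=m\big(\mathsf a(\lambda_c-\lambda)+\mathsf b m+O(|\lambda-\lambda_c|^2+|m|^2)\big),$$
*holomorphic near $(\lambda_c,0)$, such that $q=Q(\lambda,M(\lambda,q))$ for $|\lambda-\lambda_c|<\varepsilon$ and $0<q<\varepsilon$. Moreover:*

*(a) $1/\chi$ continues analytically through $\lambda_c$, and $\chi(\lambda)\sim[\mathsf a(\lambda_c-\lambda)]^{-1}$ as $\lambda\nearrow\lambda_c$.*

*(b) On $[\lambda_c,\lambda_c+\varepsilon)$, $\theta$ agrees with a function analytic at $\lambda_c$, and $\theta(\lambda)\sim(\mathsf a/\mathsf b)(\lambda-\lambda_c)$ as $\lambda\searrow\lambda_c$.*

*(c) Uniformly in $|\lambda-\lambda_c|<\varepsilon$,*
$$\mathbb P_\lambda(\#\mathscr C=n)=\mathsf A(\lambda)\,n^{-3/2}e^{-\zeta(\lambda)n}\,(1+O(1/n)),$$
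*where $\mathsf A$ and $\zeta$ are analytic, $\mathsf A(\lambda_c)=(4\pi\mathsf b)^{-1/2}$ and $\zeta(\lambda)\sim\mathsf a^2(\lambda-\lambda_c)^2/(4\mathsf b)$.*

*(d) For each $n\ge1$, as $\lambda\to\lambda_c$ from either side,*
$$\mathbb E_\lambda[(\#\mathscr C)^n;\#\mathscr C<\infty]\sim(2n-3)!!\,(2\mathsf b)^{n-1}(\mathsf a|\lambda-\lambda_c|)^{1-2n}.$$

*(e) Near $\lambda_c$, the number of clusters per vertex is $\mathbb E_\lambda[1/\#\mathscr C]=F_1(\lambda)+F_2(\lambda)|\lambda-\lambda_c|^3$, with $F_1,F_2$ analytic and $F_2(\lambda_c)=\mathsf a^3/(12\mathsf b^2)$.*

Parts (a)–(d) imply the four parts of [DH25, Theorem 1.2]. They need neither $d\le3$ nor the hypothesis that $\varphi$ stays away from $1$ at infinity.

For the second theorem, let $\psi(r)$ be the probability at $\lambda_c$ that $\mathscr C$ has a vertex at distance more than $r$ from $o$. Let
$$\bar\varphi(r)=\lambda_c\int_{\operatorname{dist}(o,x)>r}\varphi(o,x)\,dx .$$

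**Theorem 1.2 (One-arm probability).** *Let $d\ge2$ and assume (1.1).*

*(a) $\psi(r)\asymp1/r$ as $r\to\infty$ if and only if $\bar\varphi(r)=O(r^{-2})$.*

*(b) If $r^2\bar\varphi(r)\to A\in[0,\infty)$, then, with the constant $\mathsf v>0$ of Proposition 4.1,*
$$r\,\psi(r)\longrightarrow \mathsf c(A):=\frac{\mathsf v+\sqrt{\mathsf v^2+4\mathsf bA}}{2\mathsf b}.$$

*(c) If $\bar\varphi$ is regularly varying with index in $(-2,0)$, then $\psi(r)\sim\sqrt{\bar\varphi(r)/\mathsf b}$.*

We do not determine the precise asymptotics of $\psi$ for other tails.

### 1.2 Related work

Mean-field exponents on hyperbolic graphs are due to Madras and Wu [MW10] in low dimensions and to Hutchcroft [Hut19] in general. Hutchcroft [Hut20, Hut22] obtained the one-arm exponent and near-critical tail bounds, up to constants, under the condition $p_c<p_{2\to2}$. A recent preprint [Ope26] proves this condition for all nonamenable quasi-transitive graphs. These results concern locally finite graphs, and we do not use them.

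For the RCM, see [HHLM22, CD24] in high-dimensional Euclidean space and [Dic25] for stretched-out models on $\mathbb H^d$. The restriction to $d\le3$ in [DH25] comes from a volume bound for convex hulls. Benjamini and Eldan [BE12] prove such a bound in every dimension, but we take a different route. On high-dimensional lattices, Hara and Slade [HS00] proved the $n^{-3/2}$ law at the critical point, and Hulshof [Hul15] found a long-range crossover of the one-arm exponent.

Several of our ideas are borrowed. Confining clusters to disjoint regions follows [MW10, DH25], and cutting at cone points follows Ornstein–Zernike theory [CI02]. Lemma 2.1 is a tree-graph bound in the style of [AN84]. Lemma 2.2 starts from the supermultiplicativity argument of [Hut16]. Our count of non-thin vertices is a version of the "magic lemma" of [BS01]. The main new difficulty is that the two sides of a cut always interact when $\varphi$ has unbounded range. We overcome it by an alternating sum over randomised cuts.

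### 1.3 Outline of the Paper

Section 2 collects a priori bounds. Section 3 states the key estimate, Proposition 3.2, and deduces Theorem 1.1. Section 4 proves Theorem 1.2. Section 5 proves Proposition 3.2, using only Section 2 and the appendix.

## 2 A Priori Bounds

We use the upper half-space model. Points are $w=(x_w,t_w)\in\mathbb R^{d-1}\times(0,\infty)$, the origin is $o=(0,1)$, and the *depth* of $w$ is $\operatorname{dep}w=-\log t_w$. Horizontal translations and dilations are isometries, and we call their compositions *affine*.

The norm $|\cdot|$ and the closed balls $B(p,s)\subset\mathbb R^d$ are Euclidean, whereas a *unit ball* is hyperbolic. We put $\omega=(d-1)/2$. Constants depend only on $d$, $\varphi$ and any indicated parameters, and are uniform in $\lambda\in[\lambda_T/2,\lambda_T]$.

We use the Mecke and Margulis–Russo formulas, the FKG and BK inequalities, and the fact that $\chi(\lambda)\to\infty$ as $\lambda\nearrow\lambda_T$. These are proved in [HHLM22] without using Euclidean geometry; see also [DH25, Section 3].

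We have $\lambda_T>0$ by comparison with a branching process. To see that $\lambda_T<\infty$, truncate $\varphi$ to bounded range. Then $\varphi*\varphi$ is continuous and positive on the diagonal. For large $\lambda$ we can therefore follow a geodesic from one small ball to the next by two-edge paths, each step succeeding with probability close to $1$. Splitting $\eta$ into boundedly many independent parts lets each step use fresh points. Exponential volume growth now gives $\chi=\infty$.

### 2.1 Counting Trees

Given $X=(x_1,\dots,x_k)$ with $k\ge1$, we call $o,x_1,\dots,x_k$ *terminals*. In this context $\mathscr C$ is the cluster of $o$ in $\xi^{o,X}$. Define
$$\mu_k[F]=\frac1{k!}\int\mathbb E_\lambda\big[F\,\mathbf 1\{X\subset\mathscr C\}\big]\,dX .$$

A *tree* is a finite subtree of $\mathscr C$ containing all terminals, rooted at $o$. It is *minimal* if all its leaves are terminals. A set of *key vertices*, which must include the terminals, leaves and branch points, divides a tree into paths called *lines*.

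Let $f\ge0$ be an affinely invariant function of a self-avoiding path $\pi$, and write $|\pi|$ for the number of edges. Let $\bar f(u,w)$ be the expected supremum of $f$ over paths from $u$ to $w$ in $\xi^{u,w}$, and put $\|f\|=\int\bar f(o,w)\,dw$.

**Lemma 2.1.** *With the supremum over trees divided into $m$ lines $\pi_1,\dots,\pi_m$,*
$$\mu_k\Big[\sup\prod_if(\pi_i)\Big]\le(C\|f\|)^m .$$
*The bound arises from integrals of $\prod\bar f$ over the positions of the key vertices, and any non-negative function of these positions may be inserted on both sides.*

*Proof.* There are at most $4^m$ plane trees with $m$ edges, and at most $2^mk!$ ways to place the terminals. Mecke's formula turns the other key vertices into integration variables. The lines have disjoint interiors, and $f\le\sum_{j\in\mathbb Z}2^j\mathbf 1\{f\ge2^j\}\le2f$. So BK bounds the integrand by $\prod2\bar f$. ∎

In particular $\mu_k[1]\le(C\chi)^{2k}$, so subcritical clusters have exponential tails. Keeping each Poisson point with probability $e^{-\delta}$ shows that
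$$\|e^{-\delta|\pi|}\|\le\int\tau_{e^{-\delta}\lambda}(o,w)\,dw\le C_\delta .\tag{2.1}$$

### 2.2 Downward Drift

For parameters $R\ge2$ and $\gamma>0$ and a directed path $\pi$, define
$$\sigma(u,w)=\frac{|x_w-x_u|/R+t_w}{t_u},\qquad h(\pi)=\sum_{(u,w)\in\pi}\big(\log\sigma(u,w)+\gamma\big),\qquad h^+(\pi)=h(\pi)+\gamma|\pi| .$$

**Lemma 2.2.** *We have $\hat\tau:=\int\tau_{\lambda_T}(o,w)\,t_w^\omega\,dw<\infty$. There are $R,\gamma$ such that $\|e^{\omega h^+}\|<\infty$ at $\lambda_T$.*

*Proof.* Let $\lambda<\lambda_T$ and $r\ge4$. Put $n_r=\int_{r\le\operatorname{dist}(o,w)<r+1}\tau_\lambda(o,w)\,dw$ and $\varrho=e^{2-r}$. Call $o=w_0,w_1,\dots,w_j$ a *chain* if $t_{w_i}\in[\varrho^i,e\varrho^i]$ and $|x_{w_i}-x_{w_{i-1}}|\le C_0t_{w_{i-1}}$ for all $i$.

By (A.1), if $C_0$ is large, a fraction at least $c$ of every sphere about $w_{i-1}$ with radius in $[r,r+1)$ continues the chain. FKG and Mecke's formula give
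$$(cn_r)^j\le C\int\mathbb E_\lambda[\mathbf 1\{o\leftrightarrow w\}Z_w]\,dw,$$
where $Z_w$ counts the chains ending at $w$ with interior points in $\eta$.

Each $w_i$ is within bounded distance of $(x_w,\varrho^i)$. Thus $Z_w$ is at most a product of $j-1$ independent Poisson variables of bounded mean. It vanishes for $w$ outside a set of volume $C\varrho^{-(d-1)j}$. By Hölder's inequality the integral is at most $C\chi^{3/4}(C\varrho^{-(d-1)})^{j/4}$. Letting $j\to\infty$ gives $n_r\le Ce^{\omega r/2}$. This bound persists at $\lambda_T$ by monotone convergence, and (A.3) gives $\hat\tau<\infty$.

Now work at $\lambda_T$ and colour points red with probability $p$, where $p\lambda_T\hat\tau\le1/2$. Fix $j$. For large $L$, a path of $L$ edges has at least $j$ red interior vertices with probability at least $1/2$. By BK, the probability of such a path from $o$ to $w$ is at most $2(p\lambda_T)^j\tau^{*(j+1)}(o,w)$. Its integral against $t_w^\omega$ is at most $2^{1-j}\hat\tau$.

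As $R\to\infty$ and $\gamma\to0$, the weight $e^{\omega h^+(\pi)}$ decreases to $t_w^\omega$. The sum of these weights over all paths with at most $L$ edges is integrable by (A.2). By dominated convergence we can make $\|e^{\omega h^+}\mathbf 1\{|\pi|=L\}\|$ as small as we like. Cut an arbitrary path into pieces of $L$ edges and a remainder, and apply Lemma 2.1. ∎

The parameters $R$ and $\gamma$ are fixed from now on.

## 3 Mean-Field Behaviour

### 3.1 Clusters in Cones

Let $D_v\subset\mathbb R^{d-1}$ be the closed disc with centre $x_v$ and radius $Rt_v$. Put
$$\operatorname{Cone}(v)=\{w:D_w\subset D_v\}=\{w:|x_w-x_v|+Rt_w\le Rt_v\}.$$
Given a parameter $R'>1$, call $w$ *deep* for $v$ if $t_w<t_v/R'$.

**Definition 3.1.** The *gate* at a vertex $v$ consists of a uniform variable $\rho_v\in[0,1]$ and a fair coin for every other vertex, all independent. Its *inner cone* is $\{w:|x_w-x_v|+Rt_w\le\rho_vRt_v\}$. A vertex $w\neq v$ is

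- *inside* $v$ if it lies in the inner cone, and it is deep or its coin shows heads;
- *outside* $v$ if $D_w\cap D_v=\emptyset$, or if it is not deep and either $w\notin\operatorname{Cone}(v)$ or its coin shows tails.

A vertex may be neither. The gate *cuts* an edge unless both endpoints are inside or both are outside, where $v$ itself counts as either. Two gates are *compatible* if their discs are disjoint, or if one is deep for and inside the other.

The definitions give two nesting properties.

- If $u$ is deep inside $v$, then so is everything inside $u$. Also, $v$ and everything outside $v$ are outside $u$.
- If $D_u\cap D_v=\emptyset$, then $u$ and everything inside $u$ are outside $v$.

Give each $x_i$ one of three types: *ordinary*, *vacant* or *hole*. For finite $S\subset\eta$, consider the gates at $S$ and at the holes. Let $E(X,S)$ be the event that

1. these gates are pairwise compatible, and $o$ is outside each of them;
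2. every gate in $S$, and no hole, has a terminal inside it;
3. every terminal is joined to $o$ by a path with no cut edge and no vacant terminal in its interior.

This is the *free* version. In the *confined* version, the gate at $o$ also takes part in the compatibility condition and in condition 3, and all $x_i$ must be inside it. In both versions $E(X,S)$ decreases as $S$ grows.

For $\lambda<\lambda_T$ and a parameter $\kappa>0$, define the finite sum
$$\Xi=\sum_{S\subset\eta}(-\kappa/\lambda)^{\#S}\mathbf 1_{E(X,S)},\qquad\bar\Xi=\mathbb E\big[\,|\Xi|\;\big|\;\xi^{o,X}\big].$$

**Proposition 3.2.** *There are $R'$ and $\kappa$ such that the following hold for $\lambda\in[\lambda_T/2,\lambda_T)$, in both versions and for all types.*

*(a) $\mu_k[\bar\Xi]\le C^k$ for all $k\ge1$.*

*(b) $\mu_1[\bar\Xi^3;\ o\text{ and }x_1\text{ have graph distance }j]\le Ce^{-cj}$.*

*(c) $\mu_1[\#\{v\in\eta:E(X,\{v\})\}]\le C\mu_1[1+\mathrm{Piv}]$, where $\mathrm{Piv}$ counts the points of $\eta$ pivotal for $o\leftrightarrow x_1$.*

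We prove this in Section 5. Here we turn it into an equation.

Let $\beta\in\mathbb C$, and let $\alpha,y$ be bounded Borel functions on $\mathbb R$, with the supremum norm. For $s\in\mathbb R$, give $x_i$ the weight $\alpha(s+\operatorname{dep}x_i)$, $\beta$ or $y(s+\operatorname{dep}x_i)$ according as it is ordinary, vacant or a hole. In the confined version, set
$$W_\lambda(\alpha,\beta,y)(s)=\sum_{k\ge1}\sum_{\text{types}}\mu_k\Big[\mathbf 1_{E(X,\emptyset)}\prod\text{weights}\Big].$$
Define $G_\lambda$ in the same way, with $\Xi$ in place of the indicator. The free versions are $W^f_\lambda$ and $G^f_\lambda$. All four series converge near $0$. By Proposition 3.2(a), **$G_\lambda$ and $G_\lambda^f$ converge on a ball whose radius does not depend on $\lambda$**.

**Lemma 3.3.** *Near $0$,*
$$G_\lambda=W_\lambda(\alpha,\beta,y-\kappa G_\lambda),\qquad G^f_\lambda=W^f_\lambda(\alpha,\beta,y-\kappa G_\lambda).\tag{3.1}$$

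*Proof.* Let $S_0$ be the set of gates in $S$ that are not inside another gate of $S$. For $v\in S_0$, let $X^v$ and $S^v$ be the terminals and gates inside $v$.

An uncut self-avoiding path can enter the inside of $v$ only through $v$, and then cannot leave it. By the nesting properties, $E(X,S)$ is therefore the intersection of the following events:

- the event $E(\cdot,\emptyset)$ for the remaining terminals, with $S_0$ added as holes;
- for each $v\in S_0$, the confined event $E(X^v,S^v)$ with root $v$.

Sum first over the sets $S^v$, and apply Mecke's formula to $S_0$. Given $(\rho_v)_{v\in S_0}$, the factors depend on disjoint parts of a marked Poisson process and on disjoint sets of edges. They are thus independent, and the first does not depend on the $\rho_v$.

By affine invariance, each $v\in S_0$ acts as a hole of weight $-\kappa G_\lambda(s+\operatorname{dep}v)$. Proposition 3.2(a) justifies the interchanges. ∎

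Differentiating (3.1) at $0$ gives
$$(1+\kappa\,\partial_yW_\lambda)(1-\kappa\,\partial_yG_\lambda)=1 .\tag{3.2}$$
Both factors are convolution operators on $\mathbb R$, so they commute and are invertible. By the implicit function theorem, (3.1) determines $G_\lambda$ near $0$.

Next we vary $\lambda$. Fix the holes and $\rho_o$. Keep only the points that are outside all holes and, in the confined version, inside $o$. This is an independent thinning. Let $\mathscr C'$ be the resulting cluster of $o$. Let $g$ be the integral over $u$ of the probability that a new point at $u$ is kept and adjacent to $\mathscr C'$.

By Mecke's formula, summing over ordinary and vacant terminals produces the factor
$$e^{\beta g}\prod_{w\in\mathscr C'\cap\eta}\big(1+\alpha(s+\operatorname{dep}w)/\lambda\big).$$
The law of $\mathscr C'$ at $\lambda$ has density $(\lambda/\lambda_0)^{\#(\mathscr C'\cap\eta)}e^{(\lambda_0-\lambda)g}$ with respect to its law at $\lambda_0$. Hence, near $(\lambda_0,0,0)$,
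$$W_\lambda(-\lambda q,0,y)=W_{\lambda_0}\big(\lambda(1-q)-\lambda_0,\ \lambda_0-\lambda,\ y\big).$$
The same identity holds for $W^f$, and by uniqueness for $G$ and $G^f$.

Choose $\lambda_0$ close to $\lambda_T$. By the uniform radius and the identity theorem, $\mathcal G(\lambda,q,y):=G_\lambda(-\lambda q,0,y)$ and its free version $\mathcal G^f$ extend holomorphically to a neighbourhood of $(\lambda_T,0,0)$. Their Taylor coefficients in $(q,y)$ are finite signed measures, continuous in $\lambda$ in total variation.

Evaluate (3.1) at the solution of $y=\kappa G_\lambda$. For $\lambda<\lambda_T$ and $q$ small, depending on $\lambda$, we find that $y=\kappa W_\lambda(-\lambda q,0,0)$ satisfies
$$y=\kappa\,\mathcal G(\lambda,q,y),\qquad 1-M(\lambda,q\circ\operatorname{dep})=(1-q(0))\big(1+\mathcal G^f(\lambda,q,y)(0)\big).\tag{3.3}$$

### 3.2 The Equation of State

In the rest of Section 3 all fields are constant. Subscripts $\alpha$ and $y$ denote derivatives at $0$. From (3.1),
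$$G_y=\frac{W_y}{1+\kappa W_y},\qquad G_\alpha=\frac{W_\alpha}{1+\kappa W_y},\qquad\frac{\chi-1}\lambda=W^f_\alpha=G^f_\alpha+\kappa G^f_yW_\alpha .$$
The derivatives of $G$ and $G^f$ are bounded, and $W_y\le W_\alpha\le W_\alpha^f$. Since $\chi\to\infty$, it follows that $W_y\asymp W_\alpha\asymp\chi$ near $\lambda_T$. At $\lambda_T$ we obtain
$$\kappa G_y=1,\qquad G_\alpha>0,\qquad G_y^f>0 .\tag{3.4}$$

We can therefore solve the first equation of (3.3) for $q$ near $(\lambda_T,0,0)$, and $\partial q/\partial y=0$ at this point. We can then solve the second for $y$ in terms of $M$. This gives a function $Q$, holomorphic near $(\lambda_T,0)$, with $q=Q(\lambda,M)$ for subcritical $\lambda$ and small $q$. Inverting the Taylor series of $M$ gives
$$Q(\lambda,m)=\frac m\chi+\frac{\mathbb E_\lambda[\#\mathscr C(\#\mathscr C-1)]}{2\chi^3}\,m^2+\cdots .$$

In the confined version with an ordinary terminal, the left side of Proposition 3.2(c) equals $\lambda W_yW_\alpha$. The right side is at most $C(\chi+\chi')$ by Russo's formula. Thus $\chi'\ge c\chi^2$ near $\lambda_T$, and $\mathsf a:=\lim\chi'/\chi^2$ is positive.

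The inequality $\mathbb E(\#\mathscr C)^2\ge\lambda^2\chi'^2/\chi$ holds for any subcritical RCM; see [DN85] and [DH25, Section 4.4], where the proof uses no geometry. It gives $\mathsf b:=\frac12\partial_m^2Q(\lambda_T,0)\ge\frac12\lambda_T^2\mathsf a^2>0$. So $Q$ has the stated form.

Choose $m_0$ small and then $\varepsilon$ small. For $|\lambda-\lambda_T|<\varepsilon$, the function $Q(\lambda,\cdot)$ is strictly convex on $[0,m_0]$ and exceeds $\varepsilon$ at $m_0$. For $0<q<\varepsilon$, the equation $Q=q$ then has a unique root in $(0,m_0)$, which is real-analytic in $(\lambda,q)$.

The function $M$ is real-analytic there too. Indeed, by the density above, $p_n(\lambda)=\mathbb P_\lambda(\#\mathscr C=n)$ extends to $\operatorname{Re}\lambda>0$ with $|p_n(\lambda)|\le(|\lambda|/\operatorname{Re}\lambda)^{n-1}$. The root and $M$ agree on an open set, hence throughout this region.

Letting $q\searrow0$ identifies $\theta(\lambda)$ with the largest zero of $Q(\lambda,\cdot)$ in $[0,m_0]$. This proves $\lambda_c=\lambda_T$, the equation of state, and parts (a) and (b) of Theorem 1.1.

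### 3.3 Cluster Moments and the Number of Clusters

Let $1-e^{\zeta(\lambda)}$ be the value of $Q(\lambda,\cdot)$ at its critical point near $0$. Then $\zeta$ is analytic and has the stated asymptotics. The function $Q+e^\zeta-1$ has a holomorphic square root. Inverting this root gives
$$M(\lambda,q)=H\Big(\lambda,\sqrt{q+e^{\zeta(\lambda)}-1}\Big),\tag{3.5}$$
where $H(\lambda,w)$ is holomorphic and $\partial_wH(\lambda_c,0)=\mathsf b^{-1/2}$.

Differentiating $n$ times at $q=0$ yields the factorial moments of finite clusters. The leading term comes from $\partial_wH$ and gives (d).

For (e), write $\mathbb E[1/\#\mathscr C]=\int_0^1\frac{1-M}{1-q}\,dq$. Up to an analytic function of $\lambda$, this equals
$$\int_0^{\sqrt{e^\zeta-1}}\frac{2wH(\lambda,w)}{e^\zeta-w^2}\,dw .$$
The upper limit is $|\lambda-\lambda_c|$ times an analytic function. Separating its even and odd powers gives (e).

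### 3.4 The Cluster Size Distribution

We must exclude further singularities of $f_\lambda(s)=\sum_np_n(\lambda)s^n$ on the unit circle.

**Lemma 3.4.** *For each $\delta\in(0,1)$ there is $r>0$ such that $f_\lambda$ continues holomorphically to $\{|s|<1+r,\ \operatorname{Re}s<1-\delta\}$, with a bound uniform in $\lambda\in[\lambda_c/2,2\lambda_c]$.*

*Proof.* Give the points independent uniform labels. Colour them red with probability $p$ and blue otherwise. Explore $\mathscr C$ by repeatedly taking the discovered, unexplored vertex of smallest label and discovering its new neighbours, which are its children. Call a vertex *removable* if it is red and childless and has a blue parent. Let $Y$ be the number of removable vertices.

The numbers of children are dominated by independent Poisson variables. Except with probability $Ce^{-cn}$, at least $c'n$ of the first $n$ of these vanish, and any $c''n$ of them sum to less than $c'n$. A cluster of size $n$ then has $c''n$ distinct parents of childless vertices. The colours are independent of the exploration, so
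$$\mathbb P(\#\mathscr C=n,\ Y<cn)\le Ce^{-cn}.\tag{3.6}$$

Deleting the removable vertices leaves the rest of the exploration unchanged and creates no new removable vertex. Condition on the remaining graph. Let $\nu$ be the intensity of red points, marked with their labels and neighbour sets, that would be removable if added alone.

Several such points are removable together exactly when no edge joins a pair in which one would be explored before the other is discovered. By Mecke's formula, $Y$ has conditional generating function $Z(s)/Z(1)$, where
$$Z(s)=\sum_j\frac{s^j}{j!}\int\prod_{i<i'}(1-\phi(y_i,y_{i'}))\,d\nu^{j}\qquad\text{for some }0\le\phi\le\varphi .$$

Penrose's bound for repulsive gases (see [PU09]) states that
$$|\log Z(s)-s\|\nu\||\le\|\nu\|\sum_{j\ge2}\frac{j^{j-2}}{j!}|s|^j\Big(\sup_y\int\phi(y,\cdot)\,d\nu\Big)^{j-1}$$
whenever the series converges. The supremum is at most $p\lambda\int\varphi$. For small $p$, the right side is thus at most $\delta\|\nu\|/4$ on $|s|\le2$.

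Consequently $|Z(s)|\le Z(1-\delta/2)$ on the stated region. The representation $f_\lambda(s)=\mathbb E[s^{\#\mathscr C-Y}Z(s)/Z(1);\#\mathscr C<\infty]$ is therefore dominated there by
$$\mathbb E\big[(1+r)^{\#\mathscr C}(1-\delta/2)^Y;\#\mathscr C<\infty\big].$$
This is bounded for small $r$ by (3.6). ∎

*Proof of Theorem 1.1(c).* By (3.5) and Lemma 3.4, there is $r>0$ such that, for $\lambda$ near $\lambda_c$, $f_\lambda$ is holomorphic and uniformly bounded on $\{|s|<1+2r\}\setminus[e^\zeta,\infty)$. Cauchy's formula gives
$$p_n=\frac1\pi\int_{e^\zeta}^{1+r}\operatorname{Im}f_\lambda(s+i0)\,s^{-n-1}ds+O((1+r)^{-n}).$$
By (3.5), $\operatorname{Im}f_\lambda(s+i0)=\partial_wH(\lambda,0)\sqrt{s-e^\zeta}\,(1+O(s-e^\zeta))$. This proves (c), with $\mathsf A=e^{\zeta/2}\partial_wH(\lambda,0)/(2\sqrt\pi)$. ∎

## 4 The One-Arm Probability

Throughout this section $\lambda=\lambda_c$. By Theorem 1.1 and (2.1), as $q,\delta\searrow0$,
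$$M(\lambda_c,q)\sim\sqrt{q/\mathsf b},\qquad\mathbb E\min(1,q\#\mathscr C)\le C\sqrt q,\qquad\|e^{-\delta|\pi|}\|\le C/\delta .\tag{4.1}$$

### 4.1 Slowly Varying Fields

**Proposition 4.1.** *Suppose $\bar\varphi(r)=O(r^{-2})$. There is $\mathsf v>0$ with the following property. Let $f\ge0$ be bounded and Lipschitz, and equal to a constant $F>0$ near $+\infty$. Then $rM(\lambda_c,r^{-2}f(\operatorname{dep}/r))\to m(0)$, where*
$$\mathsf v\,m'=\mathsf b\,m^2-f,\qquad m=\sqrt{F/\mathsf b}\ \text{ near }+\infty .\tag{4.2}$$

*Proof.* Let $0\le q\le q_0$ with $q_0$ small. For $\lambda<\lambda_c$, equation (3.3) extends to $q$ by analytic continuation along the segment from $0$ to $q$, because $\|y\|\le C\sqrt{q_0}$ along it. It then holds at $\lambda_c$, since critical clusters are finite.

The operator $\kappa\,\partial_y\mathcal G$ has the form $y\mapsto\int y(\cdot+s)L(ds)$, with $L$ a signed measure on $[0,\infty)$. At $\lambda_c$ it has mass $1$ by (3.4).

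We claim that $|L|$ has a finite first moment. Single out the longest edge of a path, and use (4.1) and $\int\varphi\operatorname{dist}^{3/2}<\infty$. This gives
$$\mu_1[\operatorname{dist}(o,x_1)^{3/2};\ \text{graph distance }j]\le Cj^{4}.$$
Hölder's inequality and Proposition 3.2(b) bound $\int s\,|L|(ds)$ uniformly for $\lambda<\lambda_c$, and hence also at $\lambda_c$.

The mean $\bar L$ of $L$ is positive. Indeed, a path from $o$ to $w$ has $h^+\ge0$ or $t_w\le e^{-2\gamma|\pi|}$. Thus $\int_{t_w\le1}\tau(o,w)t_w^\delta\,dw\le C/\delta$ by Lemma 2.2 and (4.1). Equation (3.2) now gives $1-\int e^{-\delta s}L(ds)\ge c\delta$.

Take $q=r^{-2}f(\cdot/r)$ and put $u_r(s)=-r\,y(rs)\ge0$. By (4.1), the $u_r$ are uniformly bounded and uniformly $\frac12$-Hölder. Expand the first equation of (3.3) to second order, multiply by $r^2$, and integrate against a smooth compactly supported function. Every locally uniform subsequential limit $u$ solves
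$$\bar Lu'=\bar bu^2-\bar cf,$$
where $\bar c=\kappa\lambda_cG_\alpha>0$ and $\bar b$ is a constant.

By the second equation of (3.3), $rM\to G_y^fu(0)$ along the subsequence. Put $m=G_y^fu$ and $\mathsf v=\bar L/(\bar cG_y^f)$. The case of constant $f$ identifies the quadratic coefficient as $\mathsf b$. Finally, (4.2) describes the only bounded non-negative solution, so the limit is unique. ∎

Let $A_-$ and $A_+$ be the lower and upper limits of $r^2\bar\varphi(r)$. We treat two cases together.

- In the *light* case $A_+<\infty$, and we put $n=r$.
- In the *heavy* case the hypothesis of Theorem 1.2(c) holds, and we put $n=\bar\varphi(r)^{-1/2}$.

In the light case we shall show
$$\mathsf c(A_-)\le\liminf r\psi(r)\le\limsup r\psi(r)\le\mathsf c(A_+).\tag{4.3}$$
The relevant fact is that $\mathsf c(A)/(s_0-s)$ solves the differential equation in (4.2) with $f=A/(s_0-s)^2$. Let $U_r$ be the hyperbolic ball of radius $r$ about $o$, and fix a small $\delta>0$.

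### 4.2 Lower Bound

**Lemma 4.2.** *Let $n\le r$ tend to infinity. Let $0\le\phi\le\varphi$ be radial and supported on distances above $\delta r$. Suppose $\int\phi$ and $\sup q$ are $O(n^{-2})$, and*
$$q(x)\le1-\exp\Big(-\lambda_c\int_{U_r^c}\phi(x,y)\,dy\Big)\qquad(x\in U_r).$$
*Then $\psi(r)\ge M(\lambda_c,q)-o(1/n)$.*

*Proof.* Declare each edge long with probability $\phi/\varphi$, and short otherwise. Mark each vertex $x$ with probability $q(x)$. Let $\mathscr C_r$ be the cluster of $o$ within $U_r$.

If $\mathscr C$ has a marked vertex, then $\mathscr C_r$ has one, or a short edge leaves $\mathscr C_r$, or a long edge leaves $\mathscr C_r$ and leads to a marked vertex. By (4.1), the last event has probability at most $\mathbb E\min(1,Cn^{-3}\#\mathscr C)=o(1/n)$.

A point $y\notin U_r$ is adjacent to $\mathscr C_r$ if it has a short edge to it. It is also adjacent on the disjoint event that it has exactly one edge to $\mathscr C_r$, which is long. The latter has probability at least
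$$\sum_x\phi(x,y)-\sum_{x\ne x'}\phi(x,y)\varphi(x',y),$$
with sums over $\mathscr C_r$. So, given $\mathscr C_r$, the probability of the union of the first two events exceeds that of $\mathscr C\not\subset U_r$ by at most $\lambda_c\sum_{x\neq x'}(\phi*\varphi)(x,x')$.

We may discard the event $\#\mathscr C_r>r^3$. On its complement, BK and (4.1) bound the mean of the last sum by $Cr^3\langle\tau+\tau*\tau,\phi*\varphi\rangle$.

By the Schur test with $t^\omega$, Lemma 2.2 and (A.3), convolution with $\tau$ is bounded on $L^2$, and convolution with $\phi$ has norm at most $Ce^{-c\delta r}$. Also $\tau\le\varphi+\lambda_c\tau*\varphi\in L^2$. The error is therefore exponentially small. ∎

In the light and heavy cases, take $\phi=\varphi\mathbf 1\{\operatorname{dist}>\delta r\}$. By (A.3), an edge longer than $(1+\delta-s)r$ from depth $sr$ ends outside $U_r$ for all but a vanishing fraction of directions.

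In the light case, choose $f(s)=A_-/(1+2\delta-s)^2$ for $s\le1$. Let $f$ be at least this function on $[1,1+\delta]$, and equal to a large $F$ afterwards. Comparison in (4.2) gives $m(0)\ge\mathsf c(A_-)/(1+2\delta)$. This proves the first inequality in (4.3).

In the heavy case, rotation invariance allows the constant field $q=(1-\delta)\bar\varphi((1+\delta)r)$. This gives the lower bound in Theorem 1.2(c).

If $A_+=\infty$, fix any $F$. Along a subsequence we can take $\phi$ to be a multiple of $\varphi\mathbf 1\{\operatorname{dist}>2r\}$ with $\lambda_c\int\phi=F/r^2$. Lemma 4.2 with $n=r$ gives $\limsup r\psi(r)\ge\sqrt{F/\mathsf b}$. This proves the "only if" part of Theorem 1.2(a).

### 4.3 Upper Bound

Let $\mathscr C'$ be the cluster of $o$ using only edges of length at most $\ell=\delta r/16$, explored breadth first.

**Step 1: generations.** We follow Kozma and Nachmias [KN09]. Let $\Gamma(j)$ be the supremum, over states of the exploration, of the probability that a given vertex of the current generation has a descendant $j$ generations later.

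The probability that it has descendants $3j$ generations later, but fewer than $\varepsilon j^2$ in generations $j$ to $2j$, is at most
$$\Gamma(j)\cdot\varepsilon j\,\Gamma(j).\tag{4.4}$$
To see this, stop at the first of these generations with at most $\varepsilon j$ descendants.

The number of descendants is dominated by $\#\mathscr C$. Hence $\Gamma(3j)\le C/(\sqrt\varepsilon j)+\varepsilon j\Gamma(j)^2$. Induction with $\varepsilon=1/(6C')$ gives $\Gamma(j)\le C'/j$ along powers of $3$, for large $C'$. Thus $\Gamma(j)\le C/j$ for all $j$. In particular, $\mathscr C'$ has more than $Kn$ generations with probability at most $C/(Kn)$.

**Step 2: lengths.** Put $J=c\delta r$ in the light case and $J=Kn$ in the heavy case. We claim that, except with probability $o(1/n)$, every descending path of at most $J$ edges within the first $Kn$ generations has hyperbolic length below $\delta r$.

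Let $\vartheta=8\log n/(\delta r)$, so that $e^{\vartheta\ell}=\sqrt n$. Then
$$I:=\int_{\operatorname{dist}\le\ell}\varphi\,(e^{\vartheta\operatorname{dist}}-1)\le2\vartheta\int_{\operatorname{dist}\le1/\vartheta}\varphi\operatorname{dist}+C\sqrt n\,\bar\varphi(1/\vartheta).$$
This is at most $C\vartheta$ in the light case, and is $o(1/n)$ in the heavy case.

Put $\delta_0=C_1(I+1/n)$. Write $e^{\vartheta\operatorname{dist}}=1+(e^{\vartheta\operatorname{dist}}-1)$ on each edge and expand. For large $C_1$, BK and (4.1) give, for paths with edges of length at most $\ell$,
$$\|e^{\vartheta\,\mathrm{length}(\pi)-\delta_0|\pi|}\|\le\frac C{\delta_0}\sum_{i\ge0}(CI/\delta_0)^i\le Cn .$$
The exceptional probability is thus at most $C_Kn^2e^{\delta_0J-\vartheta\delta r}\le C_Kn^{-2}$, provided $c$ is small.

**Step 3: long edges.** Condition on $\mathscr C'$, and suppose $\mathscr C'\subset U_{(1-2\delta)r}$. Its further neighbours form a Poisson process. Each one in $U_{(1-\delta)r}$ leads out of $U_r$ through the remaining points with probability at most $\psi(\delta r)$. By FKG, the conditional probability of $\mathscr C\not\subset U_r$ is at most $1-\exp(-\sum_{x\in\mathscr C'}q_1(x))$, where
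$$q_1(x)=\bar\varphi\big((1-\delta)r-\operatorname{dist}(o,x)\big)+\bar\varphi(\ell)\psi(\delta r).$$
The second term is $o(n^{-2})$.

In the heavy case, Steps 1 and 2 confine $\mathscr C'$ to $U_{\delta r}$. Therefore
$$\psi(r)\le M\big(\lambda_c,\bar\varphi((1-2\delta)r)+o(n^{-2})\big)+C/(Kn)+o(1/n).$$
Letting $K\to\infty$ and $\delta\to0$ completes the proof of Theorem 1.2(c).

**Step 4: the light case.** As in [HP20], we show that a cluster that travels far by short edges has many vertices there.

Let $j=\lfloor J/4\rfloor$. By (4.1), there is a residue class of generations modulo $j$ that contains on average at most $C_{\delta,K}$ vertices up to generation $Kr$.

Suppose $w\in\mathscr C'\setminus U_{(1-2\delta)r}$. By Step 2, $w$ has an ancestor in this class between $3j$ and $4j$ generations earlier. The descendants of this ancestor in the next $2j$ generations lie outside $U_{(1-4\delta)r}$. By (4.4), there are at least $\varepsilon j^2$ of them, except on an event of probability $C_{\delta,K}\varepsilon/r$.

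By rotation invariance and (A.3), we may also assume $\operatorname{dist}(o,x)\le\operatorname{dep}x+\delta r$ on $\mathscr C'$. The error is at most $\mathbb P(\#\mathscr C>r^3)+Cr^3e^{-c\delta r}=o(1/r)$.

Take $f(s)=(A_++\delta)/(1-2\delta-s)^2$ for $s\le1-6\delta$. Let $f$ be at least this function up to $1-5\delta$, and equal to a large $F$ from there on. The field $r^{-2}f(\operatorname{dep}/r)$ dominates $q_1$ in Step 3. It also marks one of the $\varepsilon j^2$ vertices with probability $1-o_F(1)$.

Comparison in (4.2) gives $m(0)\le\mathsf c(A_++\delta)/(1-6\delta)$ for every $F$. Letting $F\to\infty$, we obtain
$$\limsup r\psi(r)\le\frac{\mathsf c(A_++\delta)}{1-6\delta}+\frac CK+C_{\delta,K}\,\varepsilon .$$
Let $\varepsilon\to0$, $K\to\infty$ and $\delta\to0$, in that order. This proves (4.3) and Theorem 1.2. ∎

## 5 Clusters in Cones: Proofs

Here $\lambda\in[\lambda_T/2,\lambda_T)$, so $\mathscr C$ is finite. Call $v\in\mathscr C$ a *candidate* if some terminal $z(v)$ lies in $B((x_v,0),4Rt_v)$. Let $N$ be the number of candidates.

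Terminals are candidates, and so is any vertex with a candidate in its cone. Thus only sets of candidates contribute to $\Xi$, and
$$|\Xi|\le(1+p)^N,\qquad p:=\kappa/\lambda .\tag{5.1}$$

A sequence of events $(\mathcal E_n)$ is *negligible* if, for some $c>0$, we have $\mu_k[\mathbf 1_{\mathcal E_n}]\le e^{-cn}$ whenever $k\le cn$. Finite unions of negligible events are negligible. We shall show that, on $\{N=n\}$ and off a negligible event, cancellations make $\bar\Xi$ exponentially small in $n$.

### 5.1 Ladder Vertices

**Lemma 5.1.** *For each $\varepsilon>0$ there is $c>0$ such that the following is negligible: some tree with at most $n$ vertices and at most $cn$ leaves contains a family of at most $cn$ edge-disjoint descending paths with $\sum h^+\ge\varepsilon n$.*

*Proof.* Make the ends of the paths key vertices, and apply Lemma 2.1 with $f=\max(e^{\omega h^+},e^{-\delta|\pi|})$. The measure of the event is at most $C_\delta^{cn}e^{\delta n-\omega\varepsilon n}$. Choose $\delta$ small and then $c$ small. ∎

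A vertex $v$ of a tree is a *ladder vertex* if $h(\pi)\le0$ for every descending path from $v$. If $w$ is then $j\ge1$ steps below $v$,
$$|x_w-x_v|+Rt_w\le e^{-\gamma}Rt_v,\qquad t_w\le e^{-\gamma j}t_v .\tag{5.2}$$
For the first inequality, put $a(u)=(|x_w-x_u|/R+t_w)/t_u$. Along each edge, $a(u)\le\sigma(u,u')\max(1,a(u'))$. So $a(v)$ is at most the largest product of $\sigma$ over a non-empty initial segment.

Divide a minimal tree into lines at its terminals and branch points. Given $N_0$, a ladder vertex $v$ is *regular* if

- it is more than $N_0/\gamma$ steps from both ends of its line;
- every subpath of its line that descends to $v$ has $h\le N_0$.

**Lemma 5.2.** *There are $c_1,N_0$ such that, for each $\varepsilon>0$ and off a negligible event, every tree with $n'\ge\varepsilon n$ vertices has more than $2c_1n'$ ladder vertices. If the tree is minimal, more than $c_1n'$ of them are regular. Moreover, for all $k,n$ and $\delta>0$,*
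$$\mu_k[N\le n]\le C_\delta^k\,e^{\delta n}.\tag{5.3}$$

*Proof.* From each non-ladder vertex, select the first edge of a descending path that maximises $h$. The selected edges form disjoint paths with $h>0$, each ending at a ladder vertex. Leaves are ladder vertices too.

If there are at most $2c_1n'$ ladder vertices, then the tree has few leaves and few such paths, while $\sum h^+\ge\gamma n'/2$. For small $c_1$, Lemma 5.1 applies at size $n'$, and we sum over $n'$.

The first condition for regularity excludes at most $C_{N_0}k$ vertices. Working up each line, cover the vertices that violate the second by edge-disjoint paths with $h>N_0$. If there are $c_1n'/2$ such vertices, these paths have $\sum h^+\ge\gamma c_1n'/2$. At most $\gamma n'/N_0+1$ of them suffice to reach this total. So Lemma 5.1 applies when $N_0$ is large.

For (5.3), take a minimal tree, with $n'$ vertices. Its ladder vertices are candidates, and $k<N\le n$. If $n'>Cn$, the first part gives measure at most $e^{-cn'}$. Otherwise use Lemma 2.1 and (2.1), with at most $2k$ lines. ∎

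We now fix $R'=e^{N_0}$.

### 5.2 Density and Bottlenecks

**Lemma 5.3.** *For each $\varepsilon>0$ there is $c>0$ such that the following is negligible: $N=n$, and some $cn$ unit balls contain more than $\varepsilon n$ candidates.*

*Proof.* These candidates lie in a union $U$ of $j\le cn$ hyperbolic balls of radius $2$ centred at candidates. Take a tree spanned by the terminals and the centres. Its ladder vertices are candidates, so by Lemma 5.2 we may assume it has at most $n/c_1$ vertices.

Join each of its non-centre vertices in $U$ to a centre within distance $2$ by an auxiliary edge. Extend these stars to a spanning tree, and let $T$ be the subtree spanned by the terminals and the centres.

Every non-centre vertex of $T\cap U$ is adjacent in $T$ to a centre. Since $T$ has at most $j+k+1$ leaves, $\#(T\cap U)\le4j+k+1$. Hence $U$ contains at least $\varepsilon n/2$ Poisson points not in $T$.

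Apply Mecke's formula to these points and to all vertices of $T$, using the kernel $\varphi+\mathbf 1\{\operatorname{dist}\le2\}$ on the edges of $T$. The measure is at most
$$C^n\,\frac{(Ccn)^{\lceil\varepsilon n/2\rceil}}{\lceil\varepsilon n/2\rceil!},$$
which is below $e^{-n}$ for small $c$. ∎

A *$K$-shell* is a set $B(z,Ks)\setminus B(z,s)$ with $t_z\le s$. A path *crosses* it if one end is in the inner ball and the other is outside the outer ball.

A *bottleneck* of a shell is a vertex that lies on every crossing path in $\mathscr C$. A shell is *congested* for a tree if two edge-disjoint paths of the tree cross it, or if one does and $o$ is in the inner ball.

**Lemma 5.4.** *Let $\varepsilon>0$ and let $K$ be large. Off a negligible event, $N=n$ implies the following for $K$-shells centred at terminals.*

*(a) No tree has $\varepsilon n/\log K$ disjoint congested shells.*

*(b) There are no $\varepsilon n/\log K$ disjoint shells without a bottleneck.*

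*Proof.* **Step 1: a single line.** Let $Z$ be a finite set, and let $w$ be uniform on a hyperbolic sphere about $u$. We count disjoint $L$-shells with arbitrary centres.

- $J_{\rm out}$ is the largest number that have $u$ in the inner ball and $w$ outside the outer ball.
- $J_{\rm in}$ is the largest number that avoid $Z$, have $w$ and a point of $Z$ in the inner ball, and have $u$ outside the outer ball.

We claim that, for large $L$,
$$\mathbb E\,L^{(J_{\rm out}+J_{\rm in})/8}\le2 .\tag{5.4}$$

We may take $u=o$. Disjoint shells around a common point are nested. Thus $J_{\rm out}\ge j\ge1$ forces $|w-o|\ge L^j/4$, which has probability at most $CL^{-j}$ by (A.2).

Call $B(z,s)$ *isolated* if $t_z\le s$, the ball meets $Z$, and its $L$-shell does not. Consider all isolated balls with $B(z,Ls)$ inside a given ball of radius $S$.

Vitali's lemma gives a subfamily for which the balls $B(z_i,Ls_i/10)$ are disjoint, and every $B(z,Ls/10)$ meets one of them with $s_i\ge s/2$. Then $B(z,s)\subset B(z_i,Ls_i)$. So its points of $Z$ lie in $B(z_i,s_i)$, and $B(z,s)\subset B(z_i,5s_i)$.

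The disjoint balls meet the boundary plane in discs of radius at least $Ls_i/20$. Therefore
$$\sum_i(5s_i)^{d-1}\le(100/L)^{d-1}S^{d-1}.$$
If $|w-o|\le S$, all shells counted by $J_{\rm in}$ lie in $B(o,3S)$. Iterating the covering $j$ times and using (A.2) gives
$$\mathbb P(J_{\rm in}\ge j)\le CS^{-(d-1)}+C(100/L)^{(d-1)j}S^{d-1}.$$
With $S=(L/100)^{j/2}$ this is at most $C(100/L)^{j/2}$. Now (5.4) follows by Cauchy–Schwarz.

**Step 2: proof of (a).** Take $m=\lceil\varepsilon n/\log K\rceil$ congested shells. We may assume $k\le m$. Keep only the subtree spanned by the terminals and the ends of the crossing paths. It has at most $5m$ leaves.

Whenever a non-candidate $u$ has all its descendants in $\operatorname{Cone}(u)$, collapse them onto $u$. No terminal is removed. A collapsed vertex moves by at most $(R+1)t_u\le|u-z|/2$, for every terminal $z$. So the paths still cross the shells with radii $2s$ and $Ks/2$.

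Cones are nested, so every ladder vertex of the new tree is a candidate or a leaf. By Lemma 5.2 we may assume that the new tree has at most $n/c_1$ vertices. It has at most $12m$ key vertices, including the ends of the crossings.

Divide each trimmed shell into $24$ shells of ratio $L=(K/4)^{1/24}$. For at least $m/2$ shells, one of these parts contains no key vertex. Such a part is crossed outwards by a line, or inwards by two lines.

Order the lines with ancestors first. Charge the part to the outward line, or else to the later of the two inward lines. Taking $Z$ to be the set of earlier key vertices, we get $\sum_{\rm lines}(J_{\rm out}+J_{\rm in})\ge m/2$.

Apply Lemma 2.1 with $f=e^{-\delta|\pi|}$, for which $\bar f$ is radial. Integrate the lines in reverse order, using (5.4). The measure is at most $C_\delta^me^{\delta n/c_1}L^{-m/16}$. Since $m\log L\ge\varepsilon n/25$, it suffices to choose $\delta$ small and then $K$ large.

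**Step 3: proof of (b).** By Menger's theorem, each shell has two vertex-disjoint crossings whose interior vertices lie in the shell. Call the interior of such a path its *core*. All cores are pairwise disjoint.

Divide each shell into five $K^{1/5}$-shells, and choose a part containing no end of its two cores. Each of the two paths has a *piece*, either its core or a single edge, that crosses this part.

The *foot* of an edge piece is its inner endpoint. For each foot $w$, replace all pieces with foot $w$ by the one belonging to the outermost shell. The replacement still crosses all the parts concerned. The two pieces for a given shell are now two cores, a core and an edge disjoint from it, or two edges with distinct feet.

Keep each core with probability $1/2$, and colour the vertices black or white at random. Keep an edge piece if its foot is black, its other end is white, and neither lies on a kept core. What is kept is a disjoint union of paths and stars.

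Both pieces of a given shell are kept with probability at least $1/256$. Extend a suitable outcome to a spanning tree of $\mathscr C$, and apply (a) with $K^{1/5}$ and $\varepsilon/1280$. ∎

### 5.3 Good Candidates

For a candidate $v$ and large $K$, write $B_j(v)=B(z(v),K^jt_v)$. Every vertex not in $B_1(v)$ is outside the gate $v$, whatever its coin.

Call $v$ *thin* if $t_{z(v)}\le K^{-3}t_v$ and $B_3(v)\setminus B_{-3}(v)$ contains no terminal. A thin candidate lies in $B_1(v)\setminus B_{-1}(v)$, and all of $B_{-1}(v)$ is deep for it. Its *lower shell* is $B_{-1}(v)\setminus B_{-2}(v)$, and its *upper shell* is $B_2(v)\setminus B_1(v)$.

For thin $u,v$ with $t_u\le t_v$, one of the following holds:

- (A) $B_2(u)\cap B_2(v)=\emptyset$;
- (B) $B_2(u)\subset B_{-2}(v)$;
- (C) $t_u>K^{-5}t_v$ and $|z(u)-z(v)|\le K^{-3}t_u$.

Indeed, (A) holds if $z(u)\notin B_3(v)$. Otherwise $z(u)\in B_{-3}(v)$. Then (B) holds if $t_u\le K^{-5}t_v$, and thinness of $u$ gives (C) if not.

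In case (C) we call $u$ and $v$ *close*. The candidates close to a given one are covered by $C\log K$ unit balls, with $C$ independent of $K$.

Choose $\Lambda=\Lambda(K)$ larger than the distance between any two close candidates. Choose it also larger than the distance between any two points whose discs meet and neither of which is deep for the other. A candidate is *good* if it is thin, both its shells have bottlenecks, and at most $D$ candidates lie within distance $2\Lambda$ of it.

**Lemma 5.5.** *There is $c_0>0$ such that, for each $\varepsilon>0$, all large $K$ and then all large $D$, the following hold on $\{N=n\}$ off a negligible event.*

*(a) At most $\varepsilon n$ candidates are not good.*

*(b) Every minimal tree has at least $c_0n$ regular vertices.*

*Proof.* (a) By Lemma 5.3, it suffices to cover the exceptional candidates by $cn$ unit balls, for a small $c$.

Order the terminals so that each is as far as possible from the earlier ones, and let $r(z)$ be this Euclidean distance. For any $s$, the terminals with $r(z)>s/4$ form an $s/4$-net. So if two terminals are at distance $s$, some terminal within $2s$ of them has $r(z)\in(s/4,2s]$.

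A non-thin candidate is therefore within distance $C_K$ of a terminal $z$ or of a point $(x_z,r(z))$. These candidates are covered by $C_Kk$ unit balls.

Among the thin candidates lacking a bottleneck, take a maximal family with no close pair. Their shells are disjoint. By Lemma 5.4(b), the family has fewer than $\varepsilon'n/\log K$ members, where $\varepsilon'$ is as small as we like. So $C\varepsilon'n$ unit balls suffice.

Finally, the candidates violating the density condition are covered by $C_\Lambda n/D$ unit balls.

(b) Fix an auxiliary large $K$, and take a maximal family of $j$ thin candidates with no close pair. All candidates are covered by $Cj\log K+C_Kk$ unit balls. Lemma 5.3 with $\varepsilon=1/2$ gives $j\ge cn/\log K$, with $c$ independent of $K$.

Suppose a tree $T$ has fewer than $j/2$ vertices. Then it misses $B_2(v)\setminus B_{-2}(v)$ for at least $j/2$ members $v$ of the family. Extend $T$ to a spanning tree of $\mathscr C$.

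If $o\in B_{-2}(v)$, the path from $o$ to $v$ makes the lower shell congested. Otherwise $T$ crosses both shells, and the path from $v$ to $T$ crosses one of them again. This contradicts Lemma 5.4(a). So every tree has at least $j/2$ vertices, and Lemma 5.2 applies. ∎

Call a good candidate *tame* if $B_{-1}(v)\cap\mathbb H^d$ is contained in its inner cone or is disjoint from it. This depends only on $\rho_v$, and fails with probability at most $4/K$.

**Lemma 5.6.** *Suppose $u,v$ are tame, $\operatorname{dist}(u,v)>\Lambda$, and both $E(X,\{u\})$ and $E(X,\{v\})$ hold. Then $u$ and $v$ are compatible. Moreover, no block (biconnected component) of $\mathscr C$ contains both an edge cut by $u$ and an edge cut by $v$.*

*Proof.* We first make an observation. Let $a$ be a vertex, let $V$ be a union of components of $\mathscr C-a$, and let $g\in\{u,v\}$. Suppose $V$ lies in a region $\Omega\not\ni g$ that is entirely inside or entirely outside $g$. Suppose also that $(V\cup\{a\})\cap\Omega$ contains a terminal. Then $g$ cuts no edge touching $V$.

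Indeed, otherwise $a\notin\Omega$ and $g$ cuts all edges from $a$ to $V$. This separates a terminal from $g$, contradicting $E(X,\{g\})$.

Let $t_u\le t_v$. In case (A), let $a$ be a bottleneck of the upper shell of $v$. In case (B), use the lower shell. Let $V_1$ be the union of the components of $\mathscr C-a$ that meet the inner ball of this shell, and let $V_2$ be the rest.

In case (A), the discs are disjoint. Apply the observation to $u$ with $V_1\subset B_2(v)$ and the terminal $z(v)$. Apply it to $v$ with $V_2\subset B_1(v)^c$ and the terminal $z(u)$.

In case (B), a terminal inside $v$ lies in $B_{-3}(v)$. By tameness, all of $B_{-1}(v)$ is then deep inside $v$. This includes $u$ and excludes $o$. Apply the observation to $v$ with $V_1\subset B_{-1}(v)$ and the terminal $z(v)$. Apply it to $u$ with $V_2\subset B_{-2}(v)^c$ and the terminal $o$.

In both cases the claim follows, since each block lies in $V_1\cup\{a\}$ or in $V_2\cup\{a\}$. ∎

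**Lemma 5.7.** *Let $v$ be a good regular vertex of a minimal tree $T$. Then $o\notin B_2(v)$. If $\rho_v\ge e^{-\gamma}$ and at most $2N_0/\gamma$ specified coins take specified values, then all descendants of $v$ are inside $v$, and all other vertices of $T-v$ are outside.*

*Proof.* Let $u$ be the top of the line of $v$. By regularity, no vertex of the segment $[u,v]$ is deep for $v$, and at most $N_0/\gamma$ of them, apart from $v$, lie in $\operatorname{Cone}(v)$. By (5.2), all descendants lie in the inner cone, and at most $N_0/\gamma$ of them are not deep. We prescribe tails for the former vertices and heads for the latter. It remains to show that the other non-descendants avoid $B_1(v)$.

Some terminal descends from $v$, and by thinness it lies in $B_{-3}(v)$. So the lower bottleneck is $v$ or a descendant of $v$. The non-descendants form a connected set containing the parent of $v$, which is not in $B_{-1}(v)$. Hence they avoid $B_{-2}(v)$. By thinness, the terminals among them, including $o$, lie outside $B_2(v)$.

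The upper bottleneck lies on the paths from $v$ to all these terminals. Since $u$ is a terminal or a branch point, it lies in $[u,v]$. Every non-descendant off $[u,v]$ is joined to one of these terminals by a path avoiding $[u,v]$. It therefore cannot lie in $B_1(v)$. ∎

### 5.4 Cancellation

*Proof of Proposition 3.2.* Put $c_2=\frac12(1-e^{-\gamma})2^{-2N_0/\gamma}$ and $\varepsilon=c_0c_2/100$. Choose $K\ge4/\varepsilon$ and $D$ as in Lemma 5.5. Fix a graph with $N=n$ that satisfies its conclusions.

Condition on which candidates are tame, and on all gates that are not tame. Let $n_0$ be the number of non-tame candidates. It is dominated by $\varepsilon n+\mathrm{Bin}(n,\varepsilon)$.

Colour the tame candidates red independently with probability $p$. Then
$$\Xi=\sum_{S_1}(-p)^{\#S_1}\,\mathbb E_{\rm red}[\Sigma(S_1)],\qquad\Sigma(S_1)=\sum_{S\text{ red}}(-1)^{\#S}\mathbf 1_{E(X,S_1\cup S)},$$
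where $S_1$ ranges over the sets of non-tame candidates for which $E(X,S_1)$ holds.

Fix $S_1$, and call a tame $v$ *usable* if $E(X,S_1\cup\{v\})$ holds. Link two tame candidates if they are within distance $\Lambda$. This graph has degree at most $D$.

All self-avoiding paths between two given vertices pass through the same blocks, entering and leaving at the same vertices. So condition 3 in the definition of $E$ is a conjunction of conditions on single blocks. By Lemma 5.6, $\Sigma(S_1)$ factorises over the linked components of the red set.

A component of size $j$ contributes a factor of modulus at most $2^j$. A singleton contributes $0$ if it is usable, and $1$ otherwise. Let $I$ count the non-isolated red vertices, and let $U$ count the usable red vertices. A non-zero product forces $U\le I$, so
$$|\Sigma(S_1)|\le4^I\,2^{-U}.$$

There are at most $n(eD)^j$ linked sets of size $j$. For small $p$ it follows that
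$$\mathbb E\,16^I\le\exp\Big(n\sum_{j\ge2}(16eDp)^j\Big)\le e^{C_Dp^2n}.$$

To bound $U$ from below, take a minimal tree $T$ witnessing $E(X,S_1)$. It contains $S_1$. At least
$$n_*=c_0n-n_0-D(\#S_1+k+1)$$
of its regular vertices are tame and further than $\Lambda$ from $S_1$ and from the terminals.

Such a vertex $v$ is usable on the event in Lemma 5.7. Only its compatibility with a gate $g$ already in use needs checking. If the two discs meet, then one of $v,g$ is deep for the other, by the choice of $\Lambda$. It lies on the uncut tree $T$ and cannot be outside the other, so it is inside.

These events are conditionally independent, and each has probability at least $c_2$. Hence $\mathbb E\,4^{-U}\le\exp(-\frac34c_2pn_*)$.

Apply Cauchy–Schwarz and sum over $S_1$. If $pD\le1/2$, we obtain
$$\bar\Xi\le e^{k+1}\,\mathbb E[e^{3pn_0}]\,\exp\big(-\tfrac38c_0c_2pn+C_Dp^2n\big).$$
For small $p$ we have $\mathbb Ee^{3pn_0}\le e^{7\varepsilon pn}$. So $\bar\Xi\le e^{k+1}e^{-c_0c_2pn/4}$ once $\kappa$ is small.

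On the negligible event use (5.1), taking $\kappa$ small compared with its rate. For $k>cn$, (5.1) gives $\bar\Xi\le C^k$. Together with (5.3) for small $\delta$, these bounds yield
$$\mu_k[\bar\Xi+\bar\Xi^3;\ N=n]\le C^ke^{-cn}\qquad\text{for all }k,n .$$
Summing over $n$ proves (a).

For (b), sum over $n>c_1j$. The event that the graph distance is $j$ while $N\le c_1j$ has measure at most $Ce^{-cj}$ by Lemma 5.2. On it we use (5.1) again.

For (c), it suffices to bound $\mu_1[N]$. Off a negligible event, a path from $o$ to $x_1$ contains $cn$ good regular vertices $v_1,v_2,\dots$, in this order, at mutual distances above $\Lambda$. By Lemma 5.7, $z(v_i)=x_1$, and the lower bottleneck $a_i$ of $v_i$ lies on every path from $o$ to $x_1$.

Consecutive $v_i$ are in case (B). So the path visits $v_1,a_1,v_2,a_2,\dots$ in this order, with ties allowed. At least half of the $a_i$ are therefore distinct, and $\mathrm{Piv}\ge cn/2-2$. The negligible events contribute a bounded amount, which proves (c). ∎

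## Appendix A: Spheres in the Half-Space Model

Let $w$ be at distance $r$ from $o$, in a direction making angle $2\vartheta$ with the upward vertical. Then
$$t_w^{-1}=e^{-r}\cos^2\vartheta+e^{r}\sin^2\vartheta,\qquad|w|^2=t_w\,(e^{r}\cos^2\vartheta+e^{-r}\sin^2\vartheta)\le\max(1,\cot^2\vartheta).\tag{A.1}$$
For a uniform direction, $\vartheta$ has density at most $C\vartheta^{d-2}$. Uniformly in $r$, we have
$$\mathbb P(|w-o|>s)\le Cs^{-(d-1)},\qquad\mathbb P(w\in B(z,s))\le Cs^{d-1}\quad\text{if }t_z\le s,\tag{A.2}$$
$$\mathbb E\,t_w^\omega\le C(1+r)e^{-\omega r},\qquad\mathbb P(\operatorname{dep}w<r-s)\le Ce^{-\omega s}.\tag{A.3}$$
The second bound in (A.2) holds because $B(z,s)$ lies in a hyperbolic half-space at distance at least $\log(1/2s)$ from $o$, which subtends an angle $O(s)$. The other three follow from (A.1).
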